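# Product-expanding Codes over Every Finite Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any fixed number of independent random linear codes over an arbitrary finite field is product-expanding with high probability, provided that each length is at least a constant fraction of the product of the preceding lengths. The expansion constant depends neither on the lengths nor on the field. This gives two-sided product-expanding collections of binary codes in every dimension and at all rates. Earlier results for more than two uniformly random codes required exponentially large fields. We also determine the optimal expansion factor of two codes of the same length and of rates $1-\varepsilon_1,\,1-\varepsilon_2\ge 6/7$. Asymptotically it equals $\varepsilon_1\varepsilon_2/(1+\min(\varepsilon_1,\varepsilon_2))$, and random codes over large fields attain it. The upper bound holds at all rates, which answers a question of Kalachev and Panteleev in the negative.

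## 1 Introduction

The product $\mathcal C_1\otimes\mathcal C_2$ of two linear codes consists of the matrices with columns in $\mathcal C_1$ and rows in $\mathcal C_2$. It is *robustly testable* [2] if every matrix whose columns and rows are on average close to these codes is itself close to the product. Kalachev and Panteleev [13] studied a related property, *product-expansion*, which makes sense for any number $m$ of codes. It asks that every low-weight word of the dual product code be a sum of few codewords placed on axis-parallel lines. For two codes of linear distance the two properties are equivalent. Quantum constructions usually need *two-sided* expansion, that is, expansion of both the codes and their duals. This is needed with $m=2$ for good quantum LDPC codes, and with larger $m$ for quantum locally testable codes [9].

The main theorem of [13] states that two random codes over any finite field are product-expanding with high probability. The binary case was obtained independently in [8]. Two problems were left open in [13]: to extend this theorem to more than two codes, and to decide whether the upper bound $\varepsilon_1\varepsilon_2+1/n$ on the expansion factor of two codes of length $n$ and rates $1-\varepsilon_i$ is asymptotically tight.

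So far the first problem has been solved over very large fields. For $m$ random codes of length $n$, Kalachev and Panteleev [14] use fields of characteristic two and size more than $2^{n^m}$. Chattopadhyay, Ringach, and Spooner [4] use prime fields of similar size. The Reed–Solomon codes used in recent good quantum locally testable codes [5, 11] also need a field that grows with their length. Over a fixed field, the known examples with $m\ge3$ are one-sided. They include collections of locally testable codes [14] and the triples of algebraic-geometry codes of Ding and Hsieh [7].

Our main result (Theorem 1) holds for every $m$ and every finite field, with a constant independent of the field. It assumes that $n_1\cdots n_{i-1}=O(n_i)$ for all $i$, as is the case for the lengths $n,n,n^2,n^4,\dots$. It therefore contains the theorem of [13]. To our knowledge, it gives the first two-sided collections of more than two codes of growing length over a fixed field. We do not settle the case of three or more codes of *equal* length over a fixed field (see Section 4).

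Our second result (Theorem 3) solves the second problem. The bound $\varepsilon_1\varepsilon_2$ is not tight for any pair of rates, and at high rates we find the exact optimum.

## 2 Product-expansion

Let $\mathcal C_i\subseteq\mathbb F_q^{n_i}$, $i\in[m]$, be linear codes, and put $P=[n_1]\times\dots\times[n_m]$. For $A\subseteq P$, let $\mathbb F_q^A$ be the space of words on $P$ supported in $A$. All lines are axis-parallel. For a line $\ell$ in direction $i$, let $\mathcal C_\ell\subseteq\mathbb F_q^\ell$ be the copy of $\mathcal C_i$ on $\ell$. The dual product code is
$$\mathcal C_1\boxplus\dots\boxplus\mathcal C_m=\sum_\ell\mathcal C_\ell=(\mathcal C_1^\perp\otimes\dots\otimes\mathcal C_m^\perp)^\perp .$$
For a word $x$ of this code, let $|x|$ be its Hamming weight. Let $\operatorname{cost}(x)$ be the least total length of a set $L$ of lines such that $x\in\sum_{\ell\in L}\mathcal C_\ell$.

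**Definition** ([13]). The collection $(\mathcal C_1,\dots,\mathcal C_m)$ is *$\rho$-product-expanding* if $\rho\operatorname{cost}(x)\le|x|$ for all $x\in\mathcal C_1\boxplus\dots\boxplus\mathcal C_m$. The largest such $\rho$ is the *expansion factor* $\rho(\mathcal C_1,\dots,\mathcal C_m)$.

A *random $[n,k]_q$ code* is a uniformly random $k$-dimensional subspace of $\mathbb F_q^n$.

**Theorem 1.** *For all $m\ge1$, $\varepsilon\in(0,1)$, and $K\ge1$ there is $\rho>0$ with the following property. Let $q$ be any prime power, let $k_i\le(1-\varepsilon)n_i$ for $i\in[m]$, and suppose that*
$$n_1\cdots n_{i-1}\le Kn_i\qquad(2\le i\le m).\tag{1}$$
*Then independent random $[n_i,k_i]_q$ codes form a $\rho$-product-expanding collection with probability at least $1-3\sum_i q^{-\varepsilon n_i/2}$.*

The dual of a random code is random, so a union bound gives the following.

**Corollary** (two-sided expansion). *Suppose in addition that $k_i\ge\varepsilon n_i$ for all $i$. With probability at least $1-3\cdot2^m\sum_iq^{-\varepsilon n_i/2}$, all $2^m$ collections obtained by replacing some of the codes by their duals are $\rho$-product-expanding.*

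We derive Theorem 1 from a stronger statement in which only one code is random.

**Theorem 2.** *For all $m\ge1$, $\rho\in(0,1]$, $\varepsilon\in(0,1)$, and $K\ge1$ there is $\rho'>0$ with the following property. Let $(\mathcal C_1,\dots,\mathcal C_m)$ be any $\rho$-product-expanding collection over any $\mathbb F_q$. Let $\mathcal C$ be a random $[n,k]_q$ code, where $n_1\cdots n_m\le Kn$ and $k\le(1-\varepsilon)n$. Then $(\mathcal C_1,\dots,\mathcal C_m,\mathcal C)$ is $\rho'$-product-expanding with probability at least $1-3q^{-\varepsilon n/2}$.*

Already for $m=1$ this strengthens the theorem of [13], since one of the two codes may be an arbitrary code of linear distance.

**Theorem 3.** *Let $1\le r_1\le r_2<n$, and put $\varepsilon_i=r_i/n$ and $k_i=n-r_i$.*

*(a) If $k_2\ge2n^{2/3}$, then all codes $\mathcal C_1,\mathcal C_2\subseteq\mathbb F_q^n$ of dimensions $k_1,k_2$ satisfy*
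$$\rho(\mathcal C_1,\mathcal C_2)\le\frac{\varepsilon_1\varepsilon_2+2n^{-1/3}}{1+\varepsilon_1-2n^{-1/3}}.$$

*(b) With probability at least $1-n^22^{n^2+1}/q$, independent random $[n,k_i]_q$ codes satisfy*
$$\rho(\mathcal C_1,\mathcal C_2)\ge\frac{\varepsilon_1\varepsilon_2}{\max(1+\varepsilon_1,\;2\varepsilon_1+6\varepsilon_2)}.$$

The two bounds agree asymptotically whenever $\varepsilon_1+6\varepsilon_2\le1$. At all rates, (b) gives at least $\varepsilon_1\varepsilon_2/8$, while the constant of [13] tends to $\varepsilon_1\varepsilon_2/512$ as $q\to\infty$.

### 2.1 Proof Outline

Put $\mathcal D=\mathcal C_1\boxplus\dots\boxplus\mathcal C_m$. A word that obstructs the expansion of $(\mathcal C_1,\dots,\mathcal C_m,\mathcal C)$ has $n$ slices, most of them sparse. Their syndromes $y_1,\dots,y_n$ with respect to $\mathcal D$ span a space $U$ of some dimension $u\ge1$, and they define a $u$-dimensional subcode of $\mathcal C$. A fixed $u$-dimensional space lies in $\mathcal C$ with probability at most $q^{-\varepsilon nu}$. So it suffices to count the sequences $(y_j)$, which we do in two steps.

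1. The space $U$ is spanned by $u$ syndromes of sparse words. The condition on the lengths leaves at most $q^{\varepsilon nu/4}$ choices for it.
2. For a fixed $U$ there are at most $q^{\varepsilon nu/4}$ sequences.

The second step is the main one, because $u$ may be far smaller than the number of symbols in one slice. It follows from Lemma 5: if the syndrome of a random sparse word always lies in $U$, then its entropy is a small fraction of $\dim U$. To prove this, we reveal the sum of many independent copies of the syndrome. The sum carries little information about any one copy. Yet it determines, after resampling, a sparse set outside of which that copy has a much sparser representative. We then iterate.

Closed and inner-generated sets are taken from [14]. Bounding the number of subcodes by the entropy of their coordinate distribution follows [16]. The use of independent copies is inspired by Gilmer [12], and the repeated shrinking of supports by the fragmentation arguments of [1, 17].

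### 2.2 Closed Sets

Let $\beta\in(0,1]$. A set $M\subseteq P$ is *$\beta$-closed* if every line $\ell\not\subseteq M$ satisfies $|\ell\cap M|<\beta|\ell|$. Such a set is also $\beta'$-closed for $\beta'\ge\beta$. Intersections of $\beta$-closed sets are $\beta$-closed, so every set $A$ has a smallest $\beta$-closed superset $[A]_\beta$. A set $M$ is *inner-generated* if $\mathcal D\cap\mathbb F_q^M=\sum_{\ell\subseteq M}\mathcal C_\ell$.

We call a random set $A\subseteq P$ *$\alpha$-sparse* if $\Pr(p\in A)\le\alpha$ for every $p\in P$. No independence between points is assumed. The next two lemmas are variants of lemmas in [14], and are proved in Appendix A.

**Lemma 1.** *Put $c=c(m,\beta)=(1+2^m/\beta)^m$.*

*(a) Every $A\subseteq P$ satisfies $|[A]_\beta|\le c|A|$.*

*(b) If a random set $A$ is $\alpha$-sparse, then $[A]_\beta$ is $c\alpha$-sparse.*

*(c) A $\beta$-closed set $M\ne P$ has at most $m\beta|P|$ points.*

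**Lemma 2.** *(a) If the collection is $\rho$-product-expanding, then every $\rho$-closed set is inner-generated.*

*(b) If every $\beta$-closed set is inner-generated, then the collection is $\frac1{m\,c(m,\beta)}$-product-expanding.*

### 2.3 Properties of Sparse Syndromes

Fix a $\rho$-product-expanding collection with $\rho\le1$, and put $\beta=\rho/4$ and $c=c(m,\beta)$. In this subsection "closed" means $\beta$-closed, and $[A]=[A]_\beta$. Fix a closed set $P_0$ and define the space of syndromes
$$V=\mathbb F_q^P/(\mathcal D+\mathbb F_q^{P_0}).$$
Let $S(A)$ be the image of $\mathbb F_q^A$ in $V$. Clearly $S(A\cup A')=S(A)+S(A')$. Finally, fix a subspace $U\subseteq V$ of dimension $u$.

**Lemma 3.** *For closed sets $A,A',B$ we have $S(B\cup A)\cap S(B\cup A')=S(B\cup(A\cap A'))$.*

*Proof.* Put $M=P_0\cup B\cup A$ and $M'=P_0\cup B\cup A'$. A line $\ell$ contained in none of $P_0,B,A,A'$ meets $M\cup M'$ in fewer than $4\beta|\ell|=\rho|\ell|$ points. Hence $M\cup M'$ is $\rho$-closed, and each line contained in it lies in $M$ or in $M'$.

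An element of the left-hand side has representatives $x\in\mathbb F_q^M$ and $x'\in\mathbb F_q^{M'}$ with $x-x'\in\mathcal D$. By Lemma 2(a), $x-x'=d+d'$ for some $d\in\mathcal D\cap\mathbb F_q^M$ and $d'\in\mathcal D\cap\mathbb F_q^{M'}$. The representative $x-d=x'+d'$ is supported in $M\cap M'=P_0\cup B\cup(A\cap A')$. The reverse inclusion is obvious. ∎

**Lemma 4.** *If $t\ge4c^2$ is an integer and $A$ is $t^{-2}$-sparse, then $\mathbb E\dim(U\cap S(A))\le2u/t$.*

*Proof.* Let $f(\alpha)$ be the supremum of this expectation over all $\alpha$-sparse random sets. Take independent copies $A_1,\dots,A_t$ of $A$, and put $U_i=U\cap S(A_i)$. We have
$$\sum_i\Big(\dim U_i-\dim\Big(U_i\cap\sum_{j\ne i}U_j\Big)\Big)\le\sum_i\Big(\dim U_i-\dim\Big(U_i\cap\sum_{j<i}U_j\Big)\Big)=\dim\sum_iU_i\le u.$$
By symmetry, each term on the left has expectation at most $u/t$. By Lemma 3,
$$U_1\cap\sum_{j>1}U_j\subseteq U\cap S\big([A_1]\cap[A_2\cup\dots\cup A_t]\big).$$
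The two closures are independent. By Lemma 1(b), a given point lies in both with probability at most $ct^{-2}\cdot ct^{-1}\le(2t)^{-2}$. Therefore
$$f(t^{-2})\le u/t+f((2t)^{-2}).$$
Apply this inequality to $t,2t,4t,\dots$, and note that $f(\alpha)\le u|P|\alpha\to0$ as $\alpha\to0$. ∎

Entropy $\mathsf H$ and mutual information $\mathsf I$ are taken to base $q$. All random variables below take finitely many values.

**Lemma 5** (on entropy). *For every $\eta>0$ there is $\alpha_0=\alpha_0(m,\rho,\eta)>0$ with the following property. If $(y,A)$ is a random pair such that $A$ is $\alpha_0$-sparse and always $y\in U\cap S(A)$, then $\mathsf H(y)\le\eta u$.*

*Proof.* Choose integers $s\ge\max(4c^2,4/\eta)$ and $t\ge4cs^2$, and put $\alpha_0=t^{-4}$. For $\tau=t,2t,4t,\dots$ we construct, jointly with $y$, a random variable $W$ and random sets $Z,A$ such that $Z$ is a function of $W$ and:

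1. $y\in S([Z]\cup A)$;
2. $A$ is $\tau^{-4}$-sparse;
3. $Z$ is $(4/t-4/\tau)$-sparse;
4. $\mathsf I(y;W)\le(2/t-2/\tau)u$.

For $\tau=t$, take the given $A$, a constant $W$, and $Z=\varnothing$. We now pass from $\tau$ to $2\tau$.

Conditionally on $W$, let $(y_i,A_i)_{i\in[\tau]}$ be independent copies of $(y,A)$, the first of which is $(y,A)$ itself. Put $z=\sum_iy_i\in U$. Next, sample $(y_i',A_i')_{i\in[\tau]}$ from the conditional distribution of the whole tuple given $(W,z)$, conditionally independently of the first tuple. The two tuples have the same joint distribution with $(W,z)$. In particular, $z=\sum_iy_i'$ and $y_i'\in S([Z]\cup A_i')$. Define
$$G=\{p:\Pr(p\in A\mid W)>\tau^{-3}\},\qquad A'=\bigcup_{i}A_i',\qquad A''=\Big(\bigcup_{i\ge2}A_i\Big)\setminus G,$$
$$W^+=(W,z,A'),\qquad Z^+=Z\cup G\cup A',\qquad A^+=[A]\cap[A''].$$
The set $Z^+$ is a function of $W^+$. We check the four conditions for $W^+,Z^+,A^+$.

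*Condition 1.* Since $y=\sum_iy_i'-\sum_{i\ge2}y_i$, we have $y\in S([Z^+]\cup[A''])$. Also $y\in S([Z^+]\cup[A])$. Lemma 3 gives $y\in S([Z^+]\cup A^+)$.

*Condition 2.* Given any value of $W$, the set $A''$ is $\tau^{-2}$-sparse and independent of $A$. By Lemma 1(b) and $\tau\ge4c$,
$$\Pr(p\in A^+)\le c\tau^{-2}\Pr(p\in[A])\le c^2\tau^{-6}\le(2\tau)^{-4}.$$

*Condition 3.* The set $G$ is $\tau^{-1}$-sparse by Markov's inequality, and $A'$ is $\tau^{-3}$-sparse. So $\Pr(p\in Z^+)\le\Pr(p\in Z)+2/\tau$.

*Condition 4.* By construction $\mathsf I(y;A'\mid W,z)=0$. The $y_i$ are independent and identically distributed given $W$, so
$$\tau\,\mathsf I(y;z\mid W)=\sum_i\mathsf I(y_i;z\mid W)\le\mathsf I(y_1,\dots,y_\tau;z\mid W)\le\mathsf H(z)\le u.$$
Thus $\mathsf I(y;W^+)\le\mathsf I(y;W)+u/\tau$. This completes the construction.

At stage $\tau$, let $\chi$ be the indicator of the event $A\ne\varnothing$. Its probability is at most $|P|\tau^{-4}$. When $\chi=0$, the vector $y$ lies in the space $U\cap S([Z])$, which is determined by $W$. Hence
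$$\mathsf H(y)\le\mathsf I(y;W)+\mathsf H(\chi)+u\Pr(\chi=1)+\mathbb E\dim(U\cap S([Z])).$$
The set $[Z]$ is $(4c/t)$-sparse, and therefore $s^{-2}$-sparse. By Lemma 4 the last term is at most $2u/s$. Letting $\tau\to\infty$, we obtain $\mathsf H(y)\le2u/t+2u/s\le\eta u$. ∎

### 2.4 Proof of the Main Result

Put $\gamma(a)=a+h(a)$, where $h$ is the binary entropy function. For $a\le1/2$, the space $\mathbb F_q^N$ has at most $2^{h(a)N}q^{aN}\le q^{\gamma(a)N}$ words of weight at most $aN$. If $\mathcal C$ is a random $[n,k]_q$ code with $k\le(1-\varepsilon)n$, then a fixed $u$-dimensional space lies in $\mathcal C$ with probability at most $q^{-(n-k)u}\le q^{-\varepsilon nu}$. In particular, the minimum distance satisfies
$$\Pr\big(d(\mathcal C)\le\alpha n\big)\le q^{-\varepsilon n/2}\qquad\text{if }\alpha\le1/2\text{ and }\gamma(\alpha)\le\varepsilon/2.\tag{2}$$

*Proof of Theorem 2.* Put $N=|P|\le Kn$. Choose $\alpha>0$, depending only on $m,\rho,\varepsilon,K$, such that
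$$\alpha\le\min\{\rho/4,\ \alpha_0(m,\rho,\varepsilon/4),\ 1/(2m)\},\qquad 2K\gamma(m\alpha)\le\varepsilon/4.$$

*Counting.* Let $P_0\ne P$ be $\alpha$-closed, and define $V$ and $S$ as in Section 2.3. Let $y=(y_1,\dots,y_n)\in V^n$ be a nonzero sequence with span $U$. We call $(P_0,y)$ *admissible* if:

- (A1) $U$ is spanned by images of words of weight at most $m\alpha N$;
- (A2) there are sets $A_1,\dots,A_n$ with $y_j\in S(A_j)$ such that every point of $P$ lies in at most $\alpha n$ of them.

To such a pair we attach the space
$$Y(y)=\{(\lambda(y_1),\dots,\lambda(y_n)):\lambda\in U^*\}\subseteq\mathbb F_q^n,$$
which has dimension $u=\dim U$.

Fix $u\ge1$. By Lemma 1(c) and (A1), the pair $(P_0,U)$ is specified by $u+1$ words of weight at most $m\alpha N$. So the number of such pairs is at most $q^{(u+1)\gamma(m\alpha)N}\le q^{\varepsilon nu/4}$.

Now fix $(P_0,U)$, and let $\mathcal Y\neq\varnothing$ be the set of admissible sequences with span $U$. For each of them, fix sets $A_j$ as in (A2). Choose $y\in\mathcal Y$ and $J\in[n]$ uniformly and independently. The random set $A_J$ is $\alpha$-sparse, so Lemma 5 gives
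$$\log_q|\mathcal Y|\le\sum_j\mathsf H(y_j)=n\,\mathsf H(y_J\mid J)\le n\,\mathsf H(y_J)\le\varepsilon nu/4.$$
Thus the probability that $Y(y)\subseteq\mathcal C$ for some admissible pair is at most $\sum_{u\ge1}q^{-\varepsilon nu/2}$. We may assume $q^{-\varepsilon n/2}\le1/3$, since otherwise the theorem is vacuous. Together with (2), this shows that with probability at least $1-3q^{-\varepsilon n/2}$,
$$d(\mathcal C)>\alpha n,\quad\text{and}\quad Y(y)\not\subseteq\mathcal C\ \text{ for all admissible }(P_0,y).\tag{3}$$

*Decomposition.* Assume (3). We show that every $\alpha$-closed set $M\subseteq P\times[n]$ is inner-generated for the extended collection. By Lemma 2(b), this proves the theorem with $1/\rho'=(m+1)\,c(m+1,\alpha)$.

We may assume $M\ne P\times[n]$. The slices $M_j=\{p:(p,j)\in M\}$ are $\alpha$-closed, and so is $P_0=\bigcap_jM_j\ne P$. Every $p\notin P_0$ lies in fewer than $\alpha n$ slices. In particular, fewer than $\alpha n$ slices equal $P$.

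Let $x\in\mathcal D\otimes\mathbb F_q^n+\mathbb F_q^P\otimes\mathcal C$ be supported in $M$. Let $x_j\in\mathbb F_q^{M_j}$ be its slices, and let $y_j$ be their images in $V$. Then $y\in V\otimes\mathcal C$, that is, $Y(y)\subseteq\mathcal C$.

We claim that $y=0$. Suppose not. Condition (A2) holds with $A_j=M_j\setminus P_0$. The vectors $y_j$ with $M_j\ne P$ span $U$, since a nonzero functional on $U$ vanishing on all of them would give a nonzero word of $\mathcal C$ of weight less than $\alpha n$. By Lemma 1(c), this gives (A1). So $(P_0,y)$ is admissible, contrary to (3).

Hence $x_j=d_j+w_j$ with $d_j\in\mathcal D$ and $w_j\in\mathbb F_q^{P_0}$. Each $d_j$ is supported in $M_j$, so by Lemma 2(a) it is a sum of codewords on lines inside $M_j$.

It remains to decompose $w=(w_j)_j$, which also lies in $\mathcal D\otimes\mathbb F_q^n+\mathbb F_q^P\otimes\mathcal C$. Let $\pi$ be a linear projection of $\mathbb F_q^n$ with kernel $\mathcal C$, and put $w'=(\mathrm{id}\otimes\pi)w$. Then $w-w'\in\mathbb F_q^{P_0}\otimes\mathcal C$ is a sum of codewords on lines inside $P_0\times[n]\subseteq M$. Every slice of $w'$ lies in $\mathcal D\cap\mathbb F_q^{P_0}$, so by Lemma 2(a) it is a sum of codewords on lines inside $P_0$. Therefore $M$ is inner-generated. ∎

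*Proof of Theorem 1.* For one code the expansion factor is the relative distance, so the case $m=1$ follows from (2). Now add the remaining codes one at a time using Theorem 2, and sum the failure probabilities. ∎

## 3 Optimal Expansion of Two Codes

Here we prove Theorem 3(b). Part (a) is proved in Appendix B. Let $H_i$ be an $r_i\times n$ parity-check matrix of $\mathcal C_i$, so that $\mathcal D=\mathcal C_1\boxplus\mathcal C_2=\{x:H_1xH_2^\top=0\}$. For a set $R$ of rows and a set $T$ of columns, put
$$\mathcal D(R,T)=\mathbb F_q^R\otimes\mathcal C_2+\mathcal C_1\otimes\mathbb F_q^T .$$
Then $\operatorname{cost}(x)=n\varphi(x)$, where $\varphi(x)=\min\{|R|+|T|:x\in\mathcal D(R,T)\}$. We say that $(R,T)$ *covers* $x$ if $x$ vanishes on $\bar R\times\bar T$, where bars denote complements in $[n]$.

The first case of the next lemma is the lemma on zero rectangles from [13].

**Lemma 6.** *Let $\mathcal C_1,\mathcal C_2$ be MDS codes, and let $(R,T)$ cover $x\in\mathcal D$. If $|R|\le r_1$ and $|T|\le r_2$, or if $|R|\ge r_1$ and $|T|\ge r_2$, then $x\in\mathcal D(R,T)$.*

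*Proof.* We first show that every column of $x$ agrees on $\bar R$ with a word of $\mathcal C_1$. In the second case this is clear, because $|\bar R|\le k_1$. In the first case, take any $v\in\mathcal C_1^\perp$ supported in $\bar R$. Then $v^\top x$ is a word of $\mathcal C_2$ supported in $T$, and hence is zero, as required. In the same way, every row of $x$ agrees on $\bar T$ with a word of $\mathcal C_2$.

Subtract these words along the columns in $T$ and the rows in $R$. The result lies in $(\mathbb F_q^R\otimes\mathbb F_q^T)\cap\mathcal D$. By [13, Lemma 6], this space equals $(\mathcal C_1\cap\mathbb F_q^R)\otimes\mathbb F_q^T+\mathbb F_q^R\otimes(\mathcal C_2\cap\mathbb F_q^T)$, which is contained in $\mathcal D(R,T)$. ∎

To find small covers, we differentiate with respect to the entries of $H_1$ and $H_2$. This is in the spirit of stress arguments in generic rigidity [6]; the connection between rigidity and product codes is developed in [3]. We use two facts about a linear space $E$ of $a\times b$ matrices over an infinite field, in which $\Lambda$ has the maximal rank $s$.

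- (F1) $\dim E\le s\max(a,b)$. This is Flanders' theorem [10, 15].
- (F2) $E$ lies in the space $\mathcal T_\Lambda=\{\Lambda':\Lambda'(\ker\Lambda)\subseteq\operatorname{im}\Lambda\}$, of dimension $s(a+b-s)$.

To see (F2), choose bases in which $\Lambda=\operatorname{diag}(I_s,0)$. The entries of the lower right block of $\Lambda'\in E$ are the coefficients of $z$ in the $(s+1)$-minors of $\Lambda+z\Lambda'$ bordering $I_s$, and these minors vanish identically.

**Lemma 7.** *Let the entries of $H_1,H_2$ be independent indeterminates, and let $\mathbb K$ be the field they generate over $\mathbb F_q$. Let $x\in\mathbb K^{n\times n}$ satisfy $H_1xH_2^\top=0$ and $|x|=\mu r_1r_2$, where $0<\mu\le1$ and $r_1\le r_2$.*

*(a) There is a cover of $x$ with $|R|+|T|\le2\mu(r_1+r_2)$.*

*(b) If $\mu\le1/4$, there is a cover of $x$ with $|R|\le4\mu r_1$ and $|T|\le4\mu r_2$.*

*Proof.* Let $M=\operatorname{supp}x$. Define
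$$\psi(\Lambda)=(H_1^\top\Lambda H_2)|_M\quad(\Lambda\in\mathbb K^{r_1\times r_2}),\qquad E=\ker\psi.$$
The image of $\psi$ is orthogonal to $x$, so $\dim E>(1-\mu)r_1r_2$. In particular, $E\ne0$.

The matrices $\partial H_1$ and $\partial H_2$ can be prescribed arbitrarily for a derivation $\partial$ of $\mathbb K$, applied entrywise. Note that $\partial x$ is supported in $M$. For $\Lambda\in E$, differentiating $\psi(\Lambda)=0$ gives
$$\big((\partial H_1)^\top\Lambda H_2+H_1^\top\Lambda\,\partial H_2\big)\big|_M=-\psi(\partial\Lambda).\tag{4}$$
Take the inner product of (4) with $x$, with $\partial H_2=0$ and $\partial H_1$ arbitrary. We obtain
$$xH_2^\top\Lambda^\top=0\qquad\text{for all }\Lambda\in E.\tag{5}$$

*A rank inequality.* Take $\Lambda_1,\dots,\Lambda_t\in E$, and let $s\ge1$ be the rank of the $tr_1\times r_2$ matrix obtained by stacking them. Write $\Lambda_l=A_lB^\top$, where $B$ and the stack of the $A_l$ both have $s$ columns and rank $s$. Put $F_l=H_1^\top A_l$ and $G=H_2^\top B$, and denote their rows by $F_l(i)$ and $G(j)$. Define
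$$d_i=\dim\langle G(j):(i,j)\in M\rangle,\qquad d_j'=\dim\langle F_l(i):l\in[t],\ (i,j)\in M\rangle.$$
We claim that
$$d_i+d_j'\ge s\qquad\text{for all }(i,j)\in M.\tag{6}$$

Fix $(i,j)\in M$. Consider the vectors $w\in\mathbb K^s$ with $F_l(i')w=0$ for all $l$ and all $(i',j)\in M$. They form a space of dimension $s-d_j'$. Given such a $w$, choose $\partial$ with $\partial H_1=0$ and $(\partial H_2)^\top B=e_jw^\top$, where $e_j$ is the $j$-th unit vector. This is possible because $B$ has full column rank.

The matrix $H_1^\top\Lambda_l\,\partial H_2=F_lwe_j^\top$ vanishes on $M$, so (4) gives $\partial\Lambda_l\in E$. Now differentiate $xH_2^\top\Lambda_l^\top=0$, and apply (5) to $\partial\Lambda_l$. This yields
$$\big((\partial x)G+xe_jw^\top\big)A_l^\top=0\qquad\text{for all }l.$$
The stack of the $A_l$ has rank $s$, so $(\partial x)G+xe_jw^\top=0$. Row $i$ of this identity shows that $x_{ij}w^\top$ lies in the span of the rows $G(j')$ with $(i,j')\in M$. Since $x_{ij}\ne0$, this proves (6).

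*Proof of (a).* Take $t=1$, and let $\Lambda=A_1B^\top$ have the maximal rank $s$ in $E$. By the Leibniz rule, $\partial\Lambda\in\mathcal T_\Lambda$ for every $\partial$. Put $\partial H_2=0$ in (4). The matrix $X=(\partial H_1)^\top A_1$ is arbitrary, so $\psi(\mathcal T_\Lambda)$ contains $(XG^\top)|_M$ for all $X\in\mathbb K^{n\times s}$. These vectors form a space of dimension $\sum_id_i$. Using (F2) and $s(r_1+r_2-s)\le r_1r_2$, we get
$$\sum_id_i\le\dim\mathcal T_\Lambda-\dim E\le s(r_1+r_2-s)-(1-\mu)r_1r_2\le\mu s(r_1+r_2).$$
By symmetry, the same bound holds for $\sum_jd_j'$. For a uniformly random $\theta\in[s]$, put $R=\{i:d_i\ge\theta\}$ and $T=\{j:d_j'\ge s+1-\theta\}$. By (6) this is always a cover. Its expected size is $(\sum_id_i+\sum_jd_j')/s\le2\mu(r_1+r_2)$.

*Proof of (b).* Take $t=\lceil r_2/r_1\rceil\le2r_2/r_1$, and choose a stack of maximal rank $s$. Applying (F1) to $E^t$ gives $t(1-\mu)r_1r_2\le str_1$, so $s\ge3r_2/4$. The number $d_i$ is at most the weight of row $i$ of $x$, and $d_j'$ is at most $t$ times the weight of column $j$. By (6), every point of $M$ therefore lies in a row of weight at least $r_2/4$ or in a column of weight at least $r_1/4$. There are at most $4\mu r_1$ such rows and at most $4\mu r_2$ such columns. ∎

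*Proof of Theorem 3(b).* We specialize the indeterminates as in [14]. For every set of columns of $H_1\otimes H_2$ that is independent over $\mathbb K$, fix a nonzero maximal minor on these columns. There are at most $2^{n^2}$ such minors, each of degree at most $2n^2$. Substitute uniformly random elements of $\mathbb F_q$. By the Schwartz–Zippel lemma, none of the minors vanishes with probability at least $1-n^22^{n^2+1}/q$.

On this event, the specialized and generic matrices $H_1\otimes H_2$ have the same independent sets of columns. In particular, the specialized $H_i$ have full rank and define MDS codes. Conditioning on full rank can only increase the probability of the event, and it makes the two codes independent and uniform.

Let $0\ne x\in\mathcal D$, and put $\mu=|x|/(r_1r_2)$. The support of $x$ is a union of minimal dependent sets of columns. Since $\mathbb K$ is infinite, it is also the support of a kernel vector over $\mathbb K$. Hence Lemma 7 applies to this support when $\mu\le1$. We consider three cases.

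1. If $\mu\le1/4$, then Lemmas 7(b) and 6 give $\varphi(x)\le4\mu(r_1+r_2)\le\mu(2r_1+6r_2)$.
2. If $1/4<\mu\le1$, take the cover from Lemma 7(a). After adding at most $r_2$ elements to one of its two sets, it satisfies the hypothesis of Lemma 6. So $\varphi(x)\le2\mu(r_1+r_2)+r_2\le\mu(2r_1+6r_2)$.
3. If $\mu>1$, apply Lemma 6 with $T=[n]$ and $|R|=r_1$. This gives $\varphi(x)\le n+r_1\le\mu(n+r_1)$.

In all cases $|x|/(n\varphi(x))\ge\varepsilon_1\varepsilon_2/\max(1+\varepsilon_1,\,2\varepsilon_1+6\varepsilon_2)$. ∎

## 4 Discussions and Open Problems

We have proved the conjecture of [13] for every field and every number of codes under condition (1). For three or more codes of equal length over a fixed field it remains open. Condition (1) is used only once, to count the pairs $(P_0,U)$ in Section 2.4. Lemma 5 holds for all lengths. The obstacle is that $m$ codes of length $n$ contain only $O(n^2)$ random symbols, while a sparse word may need order $n^m$ symbols to describe. Thus the direct count of the spaces $U$ is too large when $m\ge3$.

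Theorem 3 leaves two further questions. The first is to find the optimal expansion factor when $\varepsilon_1+6\varepsilon_2>1$. The second is to find its exact value over a fixed field, which would be a two-dimensional counterpart of the rate–distance problem for single codes.

## Appendix A. Auxiliary Lemmas

*Proof of Lemma 1.* A *flat of type* $I\subseteq[m]$ is a subgrid obtained by fixing the coordinates outside $I$. Put $\theta=\beta/2^m$. Call a flat $F$ of type $I$ *heavy* if $|A\cap F|\ge\theta^{|I|}|F|$, and let $\widehat A$ be the union of all heavy flats. Taking $I=\varnothing$ shows that $A\subseteq\widehat A$.

Let $\ell\not\subseteq\widehat A$ be a line in direction $i$. A heavy flat meeting $\ell$ has a type $I$ with $i\notin I$, since otherwise it would contain $\ell$. For a fixed such $I$, the flats of type $I$ through the points of $\ell$ partition a flat of type $I\cup\{i\}$. That flat contains $\ell$, so it is not heavy. Hence fewer than $\theta|\ell|$ of its parts are heavy. Summing over $I$ gives $|\ell\cap\widehat A|<\beta|\ell|$. Thus $\widehat A$ is $\beta$-closed and contains $[A]_\beta$.

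The heavy flats of type $I$ cover at most $\theta^{-|I|}|A|$ points. If $A$ is $\alpha$-sparse, then by Markov's inequality a fixed flat of type $I$ is heavy with probability at most $\theta^{-|I|}\alpha$. Since $\sum_I\theta^{-|I|}=c$, we obtain (a) and (b).

Part (c) is the definition when $m=1$. For $m>1$, slice $M$ by the last coordinate. Fewer than $\beta n_m$ slices are full, since otherwise $M$ would contain every line in direction $m$. By induction, every other slice has density at most $(m-1)\beta$. ∎

*Proof of Lemma 2.* (a) Let $M$ be $\rho$-closed and let $x\in\mathcal D\cap\mathbb F_q^M$. Choose $x'\in x+\sum_{\ell\subseteq M}\mathcal C_\ell$ of least cost, and let $L$ be a set of lines realizing this cost. By minimality, no line of $L$ lies in $M$. If $L\ne\varnothing$, then
$$|x'|\le\sum_{\ell\in L}|\ell\cap M|<\rho\operatorname{cost}(x'),$$
which contradicts product-expansion. Hence $x'=0$.

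(b) Given $x\in\mathcal D$, put $M=[\operatorname{supp}x]_\beta$. Then $x$ is a sum of codewords on lines inside $M$. By Lemma 1(a), these lines have total length at most $m|M|\le m\,c(m,\beta)|x|$. ∎

## Appendix B. Upper Bound on the Expansion Factor

*Proof of Theorem 3(a).* Put $\Delta=2n^{2/3}$, so that $\Delta\le k_2\le k_1$ and $n\ge8$. We first show that $\mathcal D(R,T)$ has codimension at least $\Delta^2$ in $\mathcal D$ whenever $b=|R|$ and $a=|T|$ satisfy
$$a+b\le n+r_1-\Delta.\tag{7}$$
The two summands of $\mathcal D(R,T)$ intersect in $(\mathcal C_1\cap\mathbb F_q^R)\otimes(\mathcal C_2\cap\mathbb F_q^T)$. Writing $z^+=\max(z,0)$, we therefore have
$$\dim\mathcal D(R,T)\le ak_1+bk_2-(b-r_1)^+(a-r_2)^+,\qquad\dim\mathcal D=nk_1+nk_2-k_1k_2.$$

1. If $b\le r_1$, the codimension is at least $(n-a)k_1+(r_1-b)k_2\ge k_2\Delta$.
2. If $a\le r_2$, it is at least $(n-b)k_2+(r_2-a)k_1\ge k_2\Delta$.
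3. Otherwise it is at least $(n-a)(n-b)$, and both factors are at least $\Delta$ by (7).

Now fix an information set of $\mathcal D$. Its complement has $r_1r_2$ points. On the information set, let each entry independently be $1$ with probability $\delta=n^{-1/3}\le1/2$, and $0$ otherwise. Let $x\in\mathcal D$ be the resulting codeword. By Markov's inequality, $|x|\le r_1r_2+2n^{5/3}$ with probability at least $1/2$.

Membership in a subspace of $\mathcal D$ of codimension $f$ determines $f$ of the information symbols from the others, so it has probability at most $(1-\delta)^f$. Consequently, $x$ lies in some $\mathcal D(R,T)$ satisfying (7) with probability at most
$$4^ne^{-\delta\Delta^2}=4^ne^{-4n}<1/2.$$
Hence there is $x\in\mathcal D$ with $|x|\le r_1r_2+2n^{5/3}$ and $\varphi(x)>n+r_1-2n^{2/3}$. The claim follows from $\rho(\mathcal C_1,\mathcal C_2)\le|x|/(n\varphi(x))$. ∎
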